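\documentclass[twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Isospin asymmetry in $B\to KX(3872)$ decays and the production of charged hidden-charm states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ratio $R_K=\mathcal B[B^0\to K^0X(3872)]/\mathcal B[B^+\to K^+X(3872)]$ without choosing a model for the $X(3872)$. We derive an inequality between this asymmetry and the mass spectrum of the charged hidden-charm system in $B^+\to K^0(c\bar cu\bar d)$. It holds to all orders in the strong interaction and in the charmed-meson mass differences, for any mixture of molecular, charmonium and tetraquark components, and it has no adjustable parameter. For a narrow $X(3872)$ and degenerate charged thresholds it is also sufficient, so it determines exactly which values of $R_K$ are possible. In the molecular picture we obtain an identity that is free of subtraction constants. There, $R_K=0.5$ requires a branching fraction of at least $1.3\times10^{-5}$ for $B^+\to K^0(D\bar D^*)^+$ within 7 MeV of threshold, about twice the phase-space expectation. With flavor symmetry we also obtain lower limits for $B_s^0\to\eta(\eta')X(3872)$.
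\end{abstract}

\maketitle

\section{Introduction}

The $X(3872)$ was found in $B$ decays in 2003~\cite{Belle03} and has $J^{PC}=1^{++}$~\cite{LHCb13}. It lies almost exactly at the $D^0\bar D^{*0}$ threshold, 8.23 MeV below the $D^+D^{*-}$ one. How much of it is a $D\bar D^*$ molecule, a charmonium or a compact tetraquark is still debated~\cite{Guo18}.

Its production offers a way to address this question. The transition $b\to c\bar cs$ conserves isospin, yet in the $J/\psi\pi^+\pi^-$ mode Belle measured~\cite{Belle11}
\begin{align}
R_K&=\frac{\mathcal B[B^0\to K^0X(3872)]}{\mathcal B[B^+\to K^+X(3872)]}\nonumber\\
&=0.50\pm0.14\pm0.04. \label{RK}
\end{align}
A recent measurement in the $J/\psi\gamma$ mode gives $0.83\pm0.26\pm0.06$~\cite{Belle26}.

The first molecular calculations of $R_K$ were made in Refs.~\cite{BK05,BL08,ABK10}. Wang, Geng, Wang and Xie~\cite{Wang22} reproduced Eq.~\eqref{RK} through the difference between the neutral and charged $D\bar D^*$ loop functions. They fitted two couplings to the two branching fractions at chosen values of a subtraction constant $\alpha$, and left out the interference between direct production and rescattering. Their prediction for $B_s^0\to\eta X(3872)$ varies by a factor of twenty with $\alpha$. A later triangle-diagram model gives $R_K=0.62\pm0.13$~\cite{Wu23}.

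Compact tetraquarks can account for Eq.~\eqref{RK} as well~\cite{MPR20}. In that picture, triangle inequalities lead to lower limits on the production of narrow charged partners~\cite{MPPR05}. Isovector $D\bar D^*$ production in $B$ decays was analyzed in Ref.~\cite{Yang17}, and singlet--triplet mixing in Ref.~\cite{GG26}. Coupled-channel studies find an isovector virtual state $W_{c1}$~\cite{Zhang24,Ji25}, which Ref.~\cite{Dong26} connects to the isospin violation in the couplings of the $X(3872)$. The $B^0$ line shapes predicted in Ref.~\cite{Ji25} use an assumed ratio of production amplitudes.

Each of these studies adopts a particular dynamics. In this work we determine what the asymmetry requires of any dynamics. For a narrow $X(3872)$ the answer is
\begin{equation}
\big(\sqrt{\Gamma_+}-\sqrt{\Gamma_0}\big)^2\le
\int\frac{2v^2\,d\Gamma_{\rm ch}(M)}{(M-M_X)^2+v^2-d^2}. \label{main}
\end{equation}
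Here $\Gamma_+$ and $\Gamma_0$ are the widths of $B^+\to K^+X(3872)$ and $B^0\to K^0X(3872)$. The spectrum $d\Gamma_{\rm ch}$ is that of the charged hidden-charm system in either $B^+\to K^0(c\bar cu\bar d)$ or $B^0\to K^+(c\bar cd\bar u)$. The constants $v$ and $d$ are fixed by the charmed-meson masses. Unlike the limits of Ref.~\cite{MPPR05}, Eq.~\eqref{main} needs neither a charged resonance nor a mixing angle. To our knowledge it is new, as are its converse and its extensions to finite width.

Section~\ref{sec:form} contains the derivations, including sharper results for the molecular picture and for $B_s^0$ decays. Numerical consequences follow in Sec.~\ref{sec:num}, and Sec.~\ref{sec:sum} summarizes.

\section{Theoretical formalism}\label{sec:form}

\subsection{Decays of $B^0\to K^0X(3872)$ and $B^+\to K^+X(3872)$}

We make two assumptions.

(i) The weak decay is an isospin-symmetric source $S$ for the $J^P=1^+$ system recoiling against the kaon, and the kaon does not rescatter. The spectrum is then $d\Gamma/dM=\langle S|\delta(M-H)|S\rangle$. The source is evaluated at $M=M_X$, so the smooth kaon phase-space factor is to be divided out of measured spectra.

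(ii) The self-adjoint Hamiltonian $H$ of the recoiling system is the sum of an arbitrary isospin-symmetric operator and a bounded $\Delta I=1$ term.

The symmetric part may contain any $D\bar D^*$ potential, bare $c\bar c$ or tetraquark levels, and open channels such as $J/\psi\rho$ and $J/\psi\omega$. The source may be extended or pointlike. We need only that $\langle S|(H^2+\xi^2)^{-1}|S\rangle$ be finite for $\xi>0$.

The neutral states with $C=+1$ split into those even ($e$) and odd ($o$) under $u\leftrightarrow d$, which are the isoscalar and isovector states. In this basis
\begin{equation}
H=\begin{pmatrix}H_e&V\\V^\dagger&H_o\end{pmatrix},\qquad \|V\|\le v. \label{H}
\end{equation}
The final state of the weak decay has $I=1/2$~\cite{LS88}. Hence the sources for $B^+\to K^+$ and $B^0\to K^0$ are $S_e+S_o$ and $S_e-S_o$.

In the charged sector we separate the isospin partners of the odd states, which have $G=-1$, from all other states, labeled $Z$. The $\Delta I=1$ term changes $G$ parity, so
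\begin{equation}
H_{\rm ch}=\begin{pmatrix}H_o&V'\\V'^\dagger&H_Z\end{pmatrix},\qquad \|V'\|\le d. \label{Hch}
\end{equation}
The Clebsch--Gordan coefficients give the source $S_{\rm ch}=\sqrt2S_o+S_Z$, up to a sign, with $S_Z$ unconstrained.

As in Refs.~\cite{Wang22,Dong26}, we take the isospin violation to come from the mass differences $\delta=m_{D^+}-m_{D^0}=4.82$ MeV and $\delta^*=m_{D^{*+}}-m_{D^{*0}}=3.41$ MeV. The two neutral thresholds then lie at $\bar M\pm v$ and the two charged ones at $\bar M\pm d$, with $\bar M=3875.8$ MeV and
\begin{equation}
v=\frac{\delta+\delta^*}2=4.115~{\rm MeV},\quad
d=\frac{\delta-\delta^*}2=0.705~{\rm MeV}.
\end{equation}
Other $\Delta I=1$ effects enter only through the values of $v$ and $d$.

Fix a real energy $E$ and write $b=H_o-E$. For $\xi>0$ define
\begin{align}
Q_\xi(y_o)&=\|by_o\|^2+\xi^2\|y_o\|^2,\nonumber\\
K(\xi)&=\langle S_o|(b^2+\xi^2)^{-1}|S_o\rangle
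=\sup_{y_o}\frac{|\langle S_o|y_o\rangle|^2}{Q_\xi(y_o)}. \label{K}
\end{align}
The last equality is the Cauchy--Schwarz inequality, which is saturated by $y_o=(b^2+\xi^2)^{-1}S_o$.

The charged spectrum bounds $K$ from above. For $\xi>d$,
\begin{equation}
2K(\xi)\le\int\frac{d\Gamma_{\rm ch}(M)}{(M-E)^2+\xi^2-d^2}. \label{lemma}
\end{equation}
To see this, write the right side in the variational form of Eq.~\eqref{K}, with $H_{\rm ch}$ and $S_{\rm ch}$, and keep only trial vectors $(y_o,0)$. The numerator is then $2|\langle S_o|y_o\rangle|^2$. The denominator is
\[
\|by_o\|^2+\|V'^\dagger y_o\|^2+(\xi^2-d^2)\|y_o\|^2\le Q_\xi(y_o),
\]
which proves Eq.~\eqref{lemma}.\footnote{Terms with $\Delta I=2$, such as part of the Coulomb interaction, are excluded by assumption (ii). If they change the upper left block of Eq.~\eqref{Hch} by an operator of norm $t$, the denominator is at most $(1+t/\xi)^2Q_\xi$. The right side of Eq.~\eqref{lemma} is then multiplied by $(1+t/\xi)^2$.}

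\subsection{Bounds on the asymmetry}

Consider a mass window $|M-E|\le w$. Let $f$ label any set of distinct final states or mass bins inside it, with partial widths $\Gamma_+^f$ and $\Gamma_0^f$. Our central result is
\begin{multline}
\sum_f\Big(\sqrt{\Gamma_+^f}-\sqrt{\Gamma_0^f}\Big)^2\\
\le\int\frac{2(v+w)^2\,d\Gamma_{\rm ch}(M)}{(M-E)^2+v(v+w)-d^2}. \label{window}
\end{multline}
It holds for any line shape and any number of poles in the window. For a stable $X(3872)$, setting $E=M_X$ and $w=0$ gives Eq.~\eqref{main}.

For the proof, let $\Pi$ be the spectral projector of $H$ on the window, and let $\Pi_f\le\Pi$ be the mutually orthogonal projectors on the states $f$. We have $\Gamma^f_{+,0}=\|\Pi_f(S_e\pm S_o)\|^2$. By the triangle inequality, the left side of Eq.~\eqref{window} is at most
\[
4\sum_f\|\Pi_fS_o\|^2\le4\|\Pi S_o\|^2 .
\]

Now take a unit vector $y=(y_e,y_o)$ in the range of $\Pi$, and put $s=\|y_e\|$. The vector $(H-E)y$ has norm at most $w$, and its odd component is $by_o+V^\dagger y_e$. Therefore $\|by_o\|\le w+vs$. With the choice $\xi^2=v(v+w)$,
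\begin{align}
Q_\xi(y_o)&\le(w+vs)^2+v(v+w)(1-s^2)\nonumber\\
&=(v+w)^2-vw(1-s)^2\le(v+w)^2.
\end{align}
Equation~\eqref{K} then gives $|\langle S_o|y\rangle|^2\le(v+w)^2K(\xi)$. The supremum of the left side over $y$ is $\|\Pi S_o\|^2$, and Eq.~\eqref{lemma} completes the proof.

The use of a residual to control an eigenvector is in the spirit of Davis and Kahan~\cite{DK70}. A Schwarz inequality was applied to a different problem, prompt $X(3872)$ production, in Ref.~\cite{Big09}.

\emph{The bound cannot be improved.} Set $d=0$ and $E=M_X$. Take any nonzero charged spectrum with no discrete level at $M_X$ and a finite integral in Eq.~\eqref{main}. Take any $\Gamma_+$ and $\Gamma_0$ obeying Eq.~\eqref{main}. We construct a Hamiltonian and a source that satisfy (i) and (ii) and reproduce all three.

Let $H_{\rm ch}=H_o$ be multiplication by $M$ on $L^2(d\Gamma_{\rm ch}/2)$, with $S_o=1$. Let the even sector be a single state $|e\rangle$. If $\Gamma_+=\Gamma_0$, take $V=0$ and $H_e=M_X$. Otherwise, note that $4u^2K(u)$ increases continuously from zero to the right side of Eq.~\eqref{main} as $u$ goes from $0$ to $v$. Choose $u$ so that $2u\sqrt{K(u)}=|\sqrt{\Gamma_+}-\sqrt{\Gamma_0}|$. With $y=(b^2+u^2)^{-1}S_o$, define
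\begin{align}
V^\dagger|e\rangle&=-u\frac{by}{\|by\|},\qquad
H_e=M_X+u^2\frac{\langle y|b|y\rangle}{\|by\|^2},\nonumber\\
|X\rangle&=\frac{\|by\|\,|e\rangle+u\,|y\rangle}{\sqrt{K(u)}}.
\end{align}
Then $\|V\|=u\le v$, and $|X\rangle$ is normalized because $Q_u(y)=K(u)$. Substitution in Eq.~\eqref{H} gives $H|X\rangle=M_X|X\rangle$. This level is nondegenerate because $b$ has no kernel.

Finally, $\langle X|S_o\rangle=u\sqrt{K(u)}$. We choose $S_e\propto|e\rangle$ so that $\langle X|S_e\rangle=\pm(\sqrt{\Gamma_+}+\sqrt{\Gamma_0})/2$, with the sign of $\Gamma_+-\Gamma_0$. This gives the required widths.

For $d=0$, Eq.~\eqref{main} is thus necessary and sufficient. The physical value of $d$ changes its right side by at most a factor $v^2/(v^2-d^2)=1.03$.

\emph{Wide windows.} A second inequality shows how the asymmetry fades when more of the spectrum is included. Using the smearing of Ref.~\cite{PQW76}, define
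\[
W_{+,0}=\int d\Gamma_{+,0}(M)\,\frac{\eta^2}{(M-E)^2+\eta^2}.
\]
For all $E$ and all $\eta>0$,
\begin{equation}
\big(\sqrt{W_+}-\sqrt{W_0}\big)^2\le
\int\frac{2v^2\,d\Gamma_{\rm ch}(M)}{(M-E)^2+\eta^2+v^2-d^2}. \label{lor}
\end{equation}

To prove it, put $\xi^2=\eta^2+v^2$, and give the domain of $H$ the Hilbert norm defined by $N(y)=\|(H-E)y\|^2+\eta^2\|y\|^2$. We need two estimates:
\begin{equation}
N(0,y_o)\le Q_\xi(y_o),\qquad
N(y_e,y_o)\ge\frac{\eta^2}{\xi^2}Q_\xi(y_o). \label{two}
\end{equation}
The first follows from $\|V\|\le v$. For the second, set $p=\|by_o+V^\dagger y_e\|$, so that $N\ge p^2+\eta^2\|y_e\|^2+\eta^2\|y_o\|^2$, and use
\[
\|by_o\|^2\le(p+v\|y_e\|)^2\le\frac{\xi^2}{\eta^2}\big(p^2+\eta^2\|y_e\|^2\big).
\]

Let $\phi_i=[(H-E)^2+\eta^2]^{-1}S_i$ for $i=e,o$. These vectors represent the sources in the inner product of $N$, and $W_{+,0}=\eta^2N(\phi_e\pm\phi_o)$. Split $\phi_o=\phi_\parallel+\phi_\perp$, where $\phi_\parallel$ is the $N$-orthogonal projection on the vectors $(0,y_o)$. The source $S_e$ vanishes on those vectors, so $\phi_e$ is $N$-orthogonal to them. It follows that
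\[
W_{+,0}=\eta^2N(\phi_e+\phi_\parallel\pm\phi_\perp),
\]
and hence $(\sqrt{W_+}-\sqrt{W_0})^2\le4\eta^2N(\phi_\perp)$.

The supremum of $|\langle S_o|y\rangle|^2/N(y)$ equals $N(\phi_o)$ when taken over all $y$, and $N(\phi_\parallel)$ when taken over $y=(0,y_o)$. Equation~\eqref{two} therefore gives $N(\phi_o)\le\xi^2K(\xi)/\eta^2$ and $N(\phi_\parallel)\ge K(\xi)$. Subtracting, $\eta^2N(\phi_\perp)\le v^2K(\xi)$, and Eq.~\eqref{lor} follows from Eq.~\eqref{lemma}.

For $\eta\gg v$, the right side of Eq.~\eqref{lor} is about $2v^2/\eta^2$ times the smeared charged rate. An asymmetry of order one is therefore confined to a few MeV when the three smeared rates are comparable. Measurements of $R_K$ that accept different parts of the threshold region need not agree.

\subsection{The molecular picture}

A sharper statement is possible when the $D\bar D^*$ forces have zero range, the leading-order description used in Refs.~\cite{BL08,ABK10,Dong26}. In this subsection we neglect widths, set $d=0$, and use a common reduced mass $\mu$. The isoscalar sector may contain arbitrary compact components.

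The radial wave functions of the $X(3872)$ in the $D^0\bar D^{*0}$ and $D^+D^{*-}$ channels are $u_{n,c}=N_{n,c}e^{-\kappa_{n,c}r}$. For binding energy $E_B$,
\[
\kappa_n=\sqrt{2\mu E_B},\qquad \kappa_c=\sqrt{2\mu(E_B+2v)} .
\]
The isovector combination $u=u_n-u_c$ obeys $u'(0)=-\gamma_1u(0)$, where $\gamma_1$ is the inverse scattering length. This gives $N_{n,c}\propto1/(\kappa_{n,c}-\gamma_1)$, or
\begin{equation}
\epsilon\equiv\frac{N_n-N_c}{N_n+N_c}=\frac{\kappa_c-\kappa_n}{\kappa_c+\kappa_n-2\gamma_1}, \label{eps}
\end{equation}
which is the coupling ratio of Ref.~\cite{Dong26}. In terms of the probability $P=N_n^2/2\kappa_n+N_c^2/2\kappa_c\le1$ of these two channels,
\begin{align}
(N_n-N_c)^2&=2P\kappa_n\kappa_c(\kappa_c-\kappa_n)^2/L,\nonumber\\
L&=\kappa_c(\kappa_c-\gamma_1)^2+\kappa_n(\kappa_n-\gamma_1)^2. \label{L}
\end{align}

For a pointlike source the decay amplitudes, normalized by $\Gamma_{+,0}=|a_{+,0}|^2$, are
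\begin{equation}
a_+=C+TN_n,\qquad a_0=C+TN_c. \label{amps}
\end{equation}
The term $T$ describes external $W$ emission, and $C$ collects all production that does not depend on the spectator flavor. Both are complex, and rescattering is included to all orders through the wave function.

The same $T$ produces the charged $G=-1$ pair with amplitude $Tu_k(0)$. Here $u_k=\sqrt{2\mu/\pi k}\,\sin(kr+\delta_1)$ is the energy-normalized scattering state, with $k\cot\delta_1=-\gamma_1$ and $k^2=2\mu(M-\bar M)$. Thus
\begin{equation}
\frac{d\Gamma_{\rm ch}^{G=-1}}{dM}=|T|^2\frac{2\mu k}{\pi(k^2+\gamma_1^2)}.
\end{equation}
Eliminating $T$ with Eqs.~\eqref{L} and \eqref{amps}, we find the identity
\begin{equation}
\frac{d\Gamma_{\rm ch}^{G=-1}}{dM}=
\frac{|a_+-a_0|^2\,\mu k\,L}{\pi P\kappa_n\kappa_c(\kappa_c-\kappa_n)^2(k^2+\gamma_1^2)}. \label{ident}
\end{equation}
In it, $|a_+-a_0|^2=\Gamma_++\Gamma_0-2\sqrt{\Gamma_+\Gamma_0}\cos\varphi$, where $\varphi$ is the relative phase. The interference is kept, and no subtraction constant appears.

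Suppose there is no isovector bound state, so that $\gamma_1\le0$, as found in Refs.~\cite{Zhang24,Ji25}. Then
\[
L\ge(\kappa_c+\kappa_n)(k_0^2+\gamma_1^2),\qquad
k_0^2=\kappa_c^2-\kappa_c\kappa_n+\kappa_n^2 .
\]
The $G=+1$ states only add to the rate. For $k\le k_0$ we obtain a limit that does not involve $\gamma_1$, $P$ or $\varphi$:
\begin{equation}
\frac{d\Gamma_{\rm ch}}{dM}\ge
\frac{\big(\sqrt{\Gamma_+}-\sqrt{\Gamma_0}\big)^2\mu k\,(\kappa_c+\kappa_n)}{\pi\kappa_n\kappa_c(\kappa_c-\kappa_n)^2}. \label{floor}
\end{equation}
It is reached for $P=1$, $\varphi=0$ and $\gamma_1\to-\infty$ at fixed $a_+-a_0$. By Eq.~\eqref{eps}, the last condition means equal neutral and charged couplings, which is the choice made in Ref.~\cite{Wang22}.

\subsection{Decays of $B_s^0\to\eta(\eta')X(3872)$}

These decays need further assumptions. We use flavor nonet symmetry for the source and keep the two topologies of Refs.~\cite{Wang22,MPR20}, neglecting annihilation and gluonic terms. The amplitude for an $s\bar s$ recoil meson is then $a_s=C+TN_s$, where $N_s$ refers to the $D_s\bar D_s^*$ component. Eliminating $C$ and $T$ gives
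\begin{equation}
a_s=(1+\lambda)a_0-\lambda a_+,\qquad \lambda=\frac{N_c-N_s}{N_n-N_c}.
\end{equation}
Taking the modulus squared,
\begin{equation}
|a_s|^2=(1+\lambda)\Gamma_0-\lambda\Gamma_++\lambda(1+\lambda)|a_+-a_0|^2. \label{stewart}
\end{equation}
For given $\lambda$, the last term is fixed by the charged spectrum through Eq.~\eqref{ident}.

A flavor-symmetric zero-range force would give $N_s\propto1/(\kappa_s-\gamma_1)$ with $\kappa_s>\kappa_c$. The strange threshold is too far away to trust this value, so we assume only the resulting ordering $0\le N_s\le N_c$. Then $0\le\lambda\le(1-\epsilon)/2\epsilon$, and for $\Gamma_+\ge\Gamma_0$ the triangle inequality gives
\begin{equation}
|a_s|\ge\sqrt{\Gamma_0}-\frac{1-\epsilon}{2\epsilon}\big(\sqrt{\Gamma_+}-\sqrt{\Gamma_0}\big). \label{bs}
\end{equation}
The widths are $f_{\eta^{(\prime)}}(q_{\eta^{(\prime)}}/q_K)^3|a_s|^2$. Here $q$ is the recoil momentum, and $f_\eta=1/3$ and $f_{\eta'}=2/3$ are the $s\bar s$ fractions used in Ref.~\cite{Wang22}.

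\section{Numerical results and discussions}\label{sec:num}

No fit is needed, since all limits follow from closed formulas. We use $\mathcal B[B^+\to K^+X(3872)]=2.1\times10^{-4}$, $\tau_{B^+}/\tau_{B^0}=1.076$ and $\tau_{B_s}/\tau_{B^+}=0.93$~\cite{PDG}, so that $\Gamma_0/\Gamma_+=1.076R_K$. The recoil momenta are $q_K=1141$, $q_\eta=1195$ and $q_{\eta'}=983$ MeV.

For the molecular picture we take $\mu=967.7$ MeV and $E_B=0.16$ MeV~\cite{Ji25}, which give $\kappa_n=17.6$, $\kappa_c=127.4$ and $k_0=119.6$ MeV. Where $\epsilon$ is needed, we identify it with the $J/\psi\rho$ to $J/\psi\omega$ coupling ratio $0.26$, as in Ref.~\cite{Dong26}. This gives $\gamma_1=-139$ MeV.

We integrate the charged spectrum over the first 7 MeV above $\bar M$, that is, up to $k_1=116.4~{\rm MeV}<k_0$. Using $\mu\,dM=k\,dk$,
\begin{equation}
\Gamma_{\rm ch}(k\le k_1)\ge c\,\big(\sqrt{\Gamma_+}-\sqrt{\Gamma_0}\big)^2 .
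\end{equation}
Equation~\eqref{floor} gives $c=0.90$, which would rise to $1.5$ for $E_B=0.04$ MeV. Equation~\eqref{ident} with $\gamma_1=-139$ MeV gives $c=2.2$.

\begin{table*}[t]
\caption{Lower limits on branching fractions, in units of $10^{-5}$, for given values of $R_K$. The charged columns refer to $B^+\to K^0$. The weighted rate is $\int d\mathcal B_{\rm ch}\,v^2/[(M-M_X)^2+v^2-d^2]$. All entries scale with $\mathcal B[B^+\to K^+X(3872)]$, which is uncertain by about one third. They are not statistical confidence limits.}
\label{tab}
\begin{tabular}{cccccc}\hline\hline
 & Weighted charged rate & \multicolumn{2}{c}{$(D\bar D^*)^+$ within 7 MeV of threshold} & $B_s^0\to\eta X$ & $B_s^0\to\eta'X$\\
$R_K$ & Eq.~\eqref{main} & any $\gamma_1\le0$ & $\gamma_1=-139$ MeV & Eq.~\eqref{bs} & Eq.~\eqref{bs}\\ \hline
0.35 & 1.6 & 2.8 & 6.8 & 0.03 & 0.03\\
0.50 & 0.75 & 1.3 & 3.2 & 0.94 & 1.0\\
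0.65 & 0.28 & 0.50 & 1.2 & 2.7 & 3.0\\
0.83 & 0.03 & 0.06 & 0.14 & 5.6 & 6.2\\ \hline\hline
\end{tabular}
\end{table*}

The results are collected in Table~\ref{tab}. They treat the $X(3872)$ as one narrow state, for which $R_K$ is the same in all decay modes. If this fails, Eq.~\eqref{window} should be applied directly to the yields in a window. For $w=0.5$ MeV its kernel exceeds that of Eq.~\eqref{main} by at most $(1+w/v)^2=1.26$. The molecular columns are also subject to range, width and Coulomb corrections, and the $B_s^0$ columns to flavor-symmetry breaking.

The weighted rate shows that distant states are an inefficient source of the asymmetry. Suppose $R_K=0.5$ and no charged state is produced within 100 MeV of $M_X$. The charged branching fraction, with the kaon phase space taken at $M_X$, would then have to exceed $4\times10^{-3}$. This is comparable to the entire rate of $B^+\to K^0(D^{*+}\bar D^0+D^+\bar D^{*0})$, about $5.9\times10^{-3}$~\cite{BaBar11}.

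The molecular limits can be compared with the same measurement. Uniform three-body phase space puts a fraction $1.2\times10^{-3}$ of these decays in the first 7 MeV, or $0.7\times10^{-5}$. For $R_K=0.5$ the limit is about twice this value for any $\gamma_1\le0$, and more than four times this value for $\gamma_1=-139$ MeV. A molecular explanation of Eq.~\eqref{RK} therefore predicts an excess over phase space at the charged threshold. A rate below the limit would exclude the leading-order molecular explanation for every choice of production parameters. LHCb has recently analyzed about 6900 candidates for $B^0\to D^{*-}D^0K^+$~\cite{LHCb26}, one of the two charge configurations in the conjugate isospin mode. We have not compared our limits with those data.

For $B_s^0\to\eta X(3872)$, Ref.~\cite{Wang22} obtained central values from $0.09\times10^{-5}$ to $1.94\times10^{-5}$, depending on $\alpha$. At $R_K=0.5$ our limit removes roughly the lower half of this range. It is compatible with the estimate $(4.1\pm1.1)\times10^{-5}$ of Ref.~\cite{Wu23}. The two tests are complementary, because the $B_s^0$ limits grow as $R_K$ approaches one and the charged limits weaken.

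\section{Summary}\label{sec:sum}

We have related the difference between $B^0\to K^0X(3872)$ and $B^+\to K^+X(3872)$ to the production of charged hidden-charm states. Equations~\eqref{window} and \eqref{lor} require only an isospin-symmetric source and a bound on the isospin violation in the Hamiltonian. They hold for any internal structure and any width of the $X(3872)$. In the narrow limit with degenerate charged thresholds, the resulting condition is necessary and sufficient. We do not predict $R_K$ itself, and the converse shows that these assumptions cannot restrict it further.

In the molecular picture, the explanation through loop functions and a subtraction constant is replaced by the identity~\eqref{ident} and the limit~\eqref{floor}. With flavor symmetry, Eq.~\eqref{stewart} extends this to $B_s^0\to\eta(\eta')X(3872)$. A more precise value of $R_K$ and a measurement of the charged $D\bar D^*$ threshold region at LHCb or Belle II would test these relations.

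\begin{thebibliography}{99}
\bibitem{Belle03} S.-K. Choi {\it et al.} (Belle), Phys. Rev. Lett. {\bf 91}, 262001 (2003).
\bibitem{LHCb13} R. Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 110}, 222001 (2013).
\bibitem{Guo18} F.-K. Guo {\it et al.}, Rev. Mod. Phys. {\bf 90}, 015004 (2018).
\bibitem{Belle11} S.-K. Choi {\it et al.} (Belle), Phys. Rev. D {\bf 84}, 052004 (2011).
\bibitem{Belle26} Belle and Belle II Collaborations, arXiv:2612.14786.
\bibitem{BK05} E. Braaten and M. Kusunoki, arXiv:hep-ph/0412268.
\bibitem{BL08} E. Braaten and M. Lu, arXiv:0710.5482.
\bibitem{ABK10} P. Artoisenet, E. Braaten and D. Kang, arXiv:1005.2167.
\bibitem{Wang22} H.-N. Wang, L.-S. Geng, Q. Wang and J.-J. Xie, arXiv:2211.14994.
\bibitem{Wu23} Q. Wu, M.-Z. Liu and L.-S. Geng, arXiv:2304.05269.
\bibitem{MPR20} L. Maiani, A. D. Polosa and V. Riquer, arXiv:2005.08764.
\bibitem{MPPR05} L. Maiani, F. Piccinini, A. D. Polosa and V. Riquer, Phys. Rev. D {\bf 71}, 014028 (2005).
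\bibitem{Yang17} Z. Yang, Q. Wang and U.-G. Mei{\ss}ner, arXiv:1706.00960.
\bibitem{GG26} D. Germani and B. Grinstein, arXiv:2606.00215.
\bibitem{Zhang24} Z.-H. Zhang {\it et al.}, JHEP {\bf 08}, 130 (2024).
\bibitem{Ji25} T. Ji, X.-K. Dong, F.-K. Guo, C. Hanhart and U.-G. Mei{\ss}ner, arXiv:2502.04458.
\bibitem{Dong26} X.-K. Dong, F.-K. Guo, C. Hanhart, T. Ji and U.-G. Mei{\ss}ner, arXiv:2608.16266.
\bibitem{LS88} H. J. Lipkin and A. I. Sanda, Phys. Lett. B {\bf 201}, 541 (1988).
\bibitem{DK70} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7}, 1 (1970).
\bibitem{Big09} C. Bignamini {\it et al.}, Phys. Rev. Lett. {\bf 103}, 162001 (2009).
\bibitem{PQW76} E. C. Poggio, H. R. Quinn and S. Weinberg, Phys. Rev. D {\bf 13}, 1958 (1976).
\bibitem{PDG} R. L. Workman {\it et al.} (Particle Data Group), PTEP {\bf 2022}, 083C01 (2022).
\bibitem{BaBar11} P. del Amo Sanchez {\it et al.} (BaBar), Phys. Rev. D {\bf 83}, 032004 (2011).
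\bibitem{LHCb26} R. Aaij {\it et al.} (LHCb), arXiv:2610.35239.
\end{thebibliography}

\end{document}
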